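\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\D}[1]{{}_{#1}\Delta}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\val}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Integrability of NC Functions: a Short Proof]{A Short Proof of the Integrability Theorem for Free Noncommutative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{KSV}, Kaliuzhnyi-Verbovetskyi, Stevenson and Vinnikov determined when free noncommutative functions of arbitrary order have a common antiderivative. We give a short proof of their theorem, in its full generality, by writing the antiderivative down explicitly.
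\end{abstract}

\maketitle

\section*{Introduction}

A free noncommutative (nc) function is evaluated on square matrices of every size and is compatible with direct sums and changes of basis. Such functions go back to J.~L.~Taylor \cite{Tay72,Tay73} and were brought into free probability by D.-V.~Voiculescu \cite{Voi04}; see, e.g., \cite{HKM,AM} for later developments and \cite{KV} for a systematic account. Their derivatives are obtained algebraically, by evaluation on block triangular matrices. The inverse problem, an nc counterpart of the Frobenius theorem, was solved in \cite{KSV}; see also \cite{Ste}. Related results are known for analytic functions on connected free domains \cite{Aug}, for polynomials and difference quotient rings \cite{MS}, and for certain fully matricial functions \cite{Ito}.

Our purpose is to give a short proof of the main results of \cite{KSV}, Theorems 1.1 and 2.1 there, with no additional hypotheses.

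First we recall the setting, in a notation which treats all the variables of a function alike. Throughout, $\R$ is a commutative ring with identity. For an $\R$-module $\M$, put $\M_{\nc}=\coprod_{n\ge1}\M^{n\times n}$. An \emph{nc set} is a subset $\Omega\subseteq\M_{\nc}$ closed under direct sums, and $\Omega_n=\Omega\cap\M^{n\times n}$. It is \emph{right admissible} if, for any $X\in\Omega_n$, $W\in\Omega_m$ and $Z\in\M^{n\times m}$, the matrix
\[
U=\mat{X&Z\\0&W}
\]
lies in $\Omega$ once $Z$ is multiplied by a suitable unit of $\R$.

Fix modules $\M_j$, $\N_j$ and right admissible nc sets $\Omega^{(j)}\subseteq\M_{j,\nc}$, $j=0,\ldots,k$. We take these sets to be nonempty, since the theorems below are vacuous otherwise. Let $f$ assign to the \emph{points} $X^j\in\Omega^{(j)}_{n_j}$ a $k$-linear map
\[
f(X^0,\ldots,X^k)\colon \N_1^{n_0\times n_1}\times\cdots\times\N_k^{n_{k-1}\times n_k}\to\N_0^{n_0\times n_k},
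\]
which for $k=0$ is just a matrix over $\N_0$. For a row $Z^0\in\R^{1\times n_0}$ and a column $Z^{k+1}\in\R^{n_k\times1}$, write
\[
f\val{Z^0,X^0,Z^1,X^1,\ldots,Z^k,X^k,Z^{k+1}}=Z^0\,f(X^0,\ldots,X^k)(Z^1,\ldots,Z^k)\,Z^{k+1}.
\]
Giving $f$ is the same as giving this $\N_0$-valued expression, subject to linearity in each of the \emph{directions} $Z^0,\ldots,Z^{k+1}$. We say that $X^j$ is in \emph{position} $j$. A formula about position $j$ will show only the arguments from $A=Z^j$ to $B=Z^{j+1}$; those omitted are arbitrary and are the same in every term.

We call $f$ an \emph{nc function of order $k$} if, in every position and for every matrix $S$ over $\R$ of the appropriate size,
\begin{equation}\label{int}
SW=XS\quad\Longrightarrow\quad f\val{AS,W,B}=f\val{A,X,SB}.
\end{equation}
This is equivalent to respecting direct sums and similarities \cite[Chapters 2 and 3]{KV}. These functions form a module $\T^k=\T^k(\Omega^{(0)},\ldots,\Omega^{(k)};\N_{0,\nc},\ldots,\N_{k,\nc})$. Let $\T^{k+1}_j$ be the module of nc functions of order $k+1$ in which $\Omega^{(j)}$ is repeated, in positions $j$ and $j+1$, and the new direction between these positions has entries in $\M_j$. By \cite[Chapters 2 and 3]{KV}, for each $f\in\T^k$ there is $\D{j}f\in\T^{k+1}_j$ such that
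\begin{equation}\label{block}
f\val{\mat{A&A'},U,\mat{B'\\B}}=f\val{A,X,B'}+\D{j}f\val{A,X,Z,W,B}+f\val{A',W,B}
\end{equation}
whenever $X,W,U\in\Omega^{(j)}$. For $k=0$ one writes $\Delta=\D{0}$. In particular,
\begin{equation}\label{delta}
\D{j}f\val{A,X,Z,W,B}=f\val{\mat{A&0},U,\mat{0\\B}}.
\end{equation}
An identity which is linear in $Z$ need only be checked when $U\in\Omega^{(j)}$, by right admissibility. Thus \eqref{delta} determines $\D{j}f$, and $\D{j}$ is a linear operator. The facts just recalled are needed to state the theorems, and their proofs use nothing else from the literature.

The argument of \cite{KSV} fixes a point $Y$ of size $s$ and finds a value for the antiderivative at $Y$ by showing that a certain Lie algebra derivation is inner. The antiderivative is then defined on matrices of size divisible by $s$, and extended to the other sizes by extension theorems from \cite{KV}. In higher order, $k+1$ candidates for the initial value must also be reconciled.

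All of these steps can be avoided. Let $e$ be the first column of $I_s$, let $X$ be a point of any size $n$, and let $v\in\R^{1\times n}$. If $\Delta f=F$, the difference formula (Lemma \ref{difference}), applied to the rectangular matrix $ev$, gives
\[
ev\,f(X)-f(Y)\,ev=F(Y,X)(evX-Yev).
\]
After multiplication on the left by $e^\top$, all that remains of the unknown matrix $f(Y)$ is its $(1,1)$ entry, and this is the constant of integration. So $F$ dictates every row of $f(X)$. We take the resulting formula as the definition of $f$ and differentiate it. Functions of higher order are then integrated one position at a time.

Several ingredients are borrowed. The difference formula comes from \cite{KV}, and the commutation rule of Proposition \ref{commute} is \cite[Proposition 1.7]{KSV}; we include proofs of both. Sums over matrix units are the classical means of showing that derivations of a matrix algebra are inner (cf.\ \cite{Hoch}), and they are used at the base point in \cite[Propositions 2.9, 2.10 and Lemma 2.11]{KSV}. The induction on positions imitates the usual proof of the Poincar\'e lemma on a box. What we add is the use of \emph{rectangular} matrix units, joining $Y$ to an arbitrary point, which turns such a sum into the antiderivative itself.

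Section \ref{first} constructs the integration operator and settles the first order case. Section \ref{higher} treats arbitrary order. Section \ref{special}, which is not needed for the main theorems, applies the construction to polynomials and to analytic functions.

\section{Antiderivatives of First Order NC Functions}\label{first}

We start with the case $k=0$.

\begin{theorem}\label{main}
Suppose that $\Omega\subseteq\M_{\nc}$ is a right admissible nc set. A function $F\in\T^1(\Omega,\Omega;\N_{\nc},\M_{\nc})$ equals $\Delta f$ for some $f\in\T^0(\Omega;\N_{\nc})$ if and only if $\D{0}F=\D{1}F$. In that case, for any $Y\in\Omega_s$, one antiderivative is given by
\begin{equation}\label{formula}
v\,f(X)=e^\top F(Y,X)(evX-Yev),\qquad X\in\Omega_n,\quad v\in\R^{1\times n},
\end{equation}
where $e$ is the first column of $I_s$. Any two antiderivatives differ by $cI$ with $c\in\N$.
\end{theorem}

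The auxiliary statements are proved for one position $j$ of a function of any order, as this takes no extra work. The first is the difference formula.

\begin{lemma}\label{difference}
For $f\in\T^k$, $X\in\Omega^{(j)}_n$, $W\in\Omega^{(j)}_m$ and any $S\in\R^{n\times m}$,
\[
\D{j}f\val{A,X,SW-XS,W,B}=f\val{AS,W,B}-f\val{A,X,SB}.
\]
\end{lemma}

\begin{proof}
Choose a unit $r$ such that $U\in\Omega^{(j)}$ for $Z=r(SW-XS)$. Since $\mat{rS\\I}W=U\mat{rS\\I}$, \eqref{int} gives
\[
f\val{rAS,W,B}=f\val{\mat{A&0},U,\mat{rSB\\B}}.
\]
Expand the right-hand side by \eqref{block} and cancel $r$.
\end{proof}

Fix once and for all a base point $Y^j$ in each $\Omega^{(j)}$. While working in position $j$, we write $Y$ for $Y^j$, $s$ for its size, and $e$ for the first column of $I_s$. The matrix units $E_{\alpha\beta}$ may be rectangular; below, $E_{\alpha1}$ is $n\times s$ and $E_{1\alpha}$ is $s\times n$, so that $\sum_{\alpha=1}^nE_{\alpha1}E_{1\alpha}=I_n$.

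\begin{definition}
For $F\in\T^{k+1}_j$, $g\in\T^k$ and $X\in\Omega^{(j)}_n$, put
\begin{align}
J_jF\val{A,X,B}&=\sum_{\alpha=1}^nF\val{AE_{\alpha1},\,Y,\,E_{1\alpha}X-YE_{1\alpha},\,X,\,B},\label{J}\\
P_jg\val{A,X,B}&=\sum_{\alpha=1}^ng\val{AE_{\alpha1},\,Y,\,E_{1\alpha}B}.\label{P}
\end{align}
\end{definition}

The next proposition is the heart of the proof.

\begin{proposition}\label{key}
Let $F\in\T^{k+1}_j$ and $g\in\T^k$. Then:
\begin{enumerate}
\item $J_jF\in\T^k$;
\item if $\D{j}F=\D{j+1}F$, then $\D{j}J_jF=F$;
\item $J_j(\D{j}g)=g-P_jg$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $A$ is a sum of products $av$, where $a$ is a column of $A$ and $v\in\R^{1\times n}$. By linearity it is enough to consider $A=av$. Then $AE_{\alpha1}=v_\alpha ae^\top$ and $\sum_\alpha v_\alpha E_{1\alpha}=ev$, so \eqref{J} becomes
\begin{equation}\label{rankone}
J_jF\val{av,X,B}=F\val{ae^\top,Y,evX-Yev,X,B}.
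\end{equation}

(1) Let $SW=XS$. By \eqref{int} for $F$ in position $j+1$,
\begin{align*}
J_jF\val{av,X,SB}&=F\val{ae^\top,Y,(evX-Yev)S,W,B}\\
&=F\val{ae^\top,Y,e(vS)W-Ye(vS),W,B}=J_jF\val{avS,W,B}.
\end{align*}
In the other positions \eqref{int} is inherited from $F$, because \eqref{J} leaves $B$ and the omitted arguments alone and multiplies $A$ only on the right.

(2) We may assume that $U\in\Omega^{(j)}$. Put $D=evX-Yev$ and note that
\[
e\mat{v&0}U-Ye\mat{v&0}=\mat{D&evZ}.
\]
Using \eqref{delta} and \eqref{rankone}, then \eqref{block} in position $j+1$, and then the hypothesis, we get
\begin{align*}
\D{j}J_jF\val{av,X,Z,W,B}&=F\val{ae^\top,Y,\mat{D&evZ},U,\mat{0\\B}}\\
&=\D{j+1}F\val{ae^\top,Y,D,X,Z,W,B}+F\val{ae^\top,Y,evZ,W,B}\\
&=\D{j}F\val{ae^\top,Y,D,X,Z,W,B}+F\val{ae^\top,Y,evZ,W,B}.
\end{align*}
By Lemma \ref{difference}, applied to $F$ in position $j$ with $S=ev$, the last line equals $F\val{ae^\top ev,X,Z,W,B}$. Since $e^\top e=1$, this is $F\val{av,X,Z,W,B}$.

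(3) Apply Lemma \ref{difference} with $S=E_{1\alpha}$ to each term of \eqref{J} for $F=\D{j}g$, and sum over $\alpha$.
\end{proof}

Necessity rests on the equality of mixed derivatives.

\begin{proposition}\label{commute}
If $f\in\T^k$ and $0\le i\le j\le k$, then $\D{i}\,\D{j}f=\D{j+1}\,\D{i}f$.
\end{proposition}

\begin{proof}
By \eqref{delta}, differentiation in a given position is a substitution: a block matrix is put in that position, the direction to its left is padded with zero columns, and the direction to its right is padded with zero rows.

If $i<j$, both sides arise from $f$ by making this substitution in positions $i$ and $j$; the index $j+1$ occurs because $\D{i}$ inserts a point. The two block matrices can be rescaled independently so as to lie in their domains. The substitutions share an argument only when $j=i+1$, and then they turn $Z^j$ into $\left[\begin{smallmatrix}0&0\\Z^j&0\end{smallmatrix}\right]$ in either order.

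For $i=j$, we evaluate both sides at $\val{A,X,Z,W,Z',W',B}$. For units $p,q$ put
\[
V_{p,q}=\mat{X&pZ&0\\0&W&qZ'\\0&0&W'},\qquad
\varphi(p,q)=(pq)^{-1}f\val{\mat{A&0&0},V_{p,q},\mat{0\\0\\B}},
\]
the latter being defined when $V_{p,q}\in\Omega^{(j)}$. Choose $p$, and then $q$, so that the upper left $2\times2$ block of $V_{p,q}$, and then $V_{p,q}$ itself, lie in $\Omega^{(j)}$. Two applications of \eqref{delta} show that the value of $\D{j}\,\D{j}f$ is $\varphi(p,q)$. Starting instead from the lower right block, we find units $q',p'$ for which the value of $\D{j+1}\,\D{j}f$ is $\varphi(p',q')$. Finally, $S=I\oplus\frac{p'}{p}I\oplus\frac{p'q'}{pq}I$ satisfies $SV_{p',q'}=V_{p,q}S$, so $\varphi(p',q')=\varphi(p,q)$ by \eqref{int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Proposition \ref{commute}. If it holds, then $f=J_0F$ is an antiderivative by Proposition \ref{key}(1),(2), and \eqref{formula} is \eqref{rankone} with $a=1$. If $\Delta h=0$, then $h=P_0h$ by Proposition \ref{key}(3); that is, $h(X)=\sum_\alpha E_{\alpha1}h(Y)E_{1\alpha}=h(Y)_{11}I$.
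\end{proof}

\section{Antiderivatives of Higher Order NC Functions}\label{higher}

We now let $k$ be arbitrary.

\begin{theorem}\label{higher-main}
Suppose that $\Omega^{(0)},\ldots,\Omega^{(k)}$ are right admissible nc sets and that $F_j\in\T^{k+1}_j$ for $j=0,\ldots,k$. The system
\[
\D{j}f=F_j,\qquad j=0,\ldots,k,
\]
has a solution $f\in\T^k$ if and only if
\begin{equation}\label{compatible}
\D{i}F_j=\D{j+1}F_i,\qquad 0\le i\le j\le k.
\end{equation}
If $f$ is one solution, then the solutions are exactly the functions $f+C$, where
\begin{equation}\label{C}
\bigl(C(X^0,\ldots,X^k)(Z^1,\ldots,Z^k)\bigr)_{\alpha_0\alpha_k}=\sum_{\alpha_1,\ldots,\alpha_{k-1}}c\bigl(Z^1_{\alpha_0\alpha_1},\ldots,Z^k_{\alpha_{k-1}\alpha_k}\bigr)
\end{equation}
for a $k$-linear map $c\colon\N_1\times\cdots\times\N_k\to\N_0$. (For $k=0$, read $C=cI$.)
\end{theorem}

Only one further observation is required: integrating in one position does not spoil the earlier ones.

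\begin{lemma}\label{earlier}
If $F\in\T^{k+1}_j$, $i<j$ and $\D{i}F=0$, then $\D{i}J_jF=0$.
\end{lemma}

\begin{proof}
Make the substitution \eqref{delta} in position $i$ of \eqref{J}. It affects $A$ only if $i=j-1$, when it pads $A$ with zero rows, and these survive right multiplication by $E_{\alpha1}$. So every term of the sum becomes a value of $\D{i}F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher-main}]
Condition \eqref{compatible} is necessary by Proposition \ref{commute}. Assume that it holds, and define $f_j\in\T^k$ by
\begin{equation}\label{recursion}
f_{-1}=0,\qquad f_j=f_{j-1}+J_j(F_j-\D{j}f_{j-1}),\quad j=0,\ldots,k.
\end{equation}
We show by induction on $j$ that $\D{i}f_j=F_i$ for all $i\le j$; then $f_k$ is a solution. The functions $G_i=F_i-\D{i}f_{j-1}$ again satisfy \eqref{compatible}, by Proposition \ref{commute}, and $G_i=0$ for $i<j$ by the induction hypothesis. Hence
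\[
\D{j}G_j=\D{j+1}G_j,\qquad\quad \D{i}G_j=\D{j+1}G_i=0\quad(i<j).
\]
Proposition \ref{key}(2) and Lemma \ref{earlier} now give $\D{i}J_jG_j=G_i$ for all $i\le j$. Since $f_j=f_{j-1}+J_jG_j$, this completes the induction.

Next let $h$ be the difference of two solutions. By Proposition \ref{key}(3), $h=P_jh$ for every $j$. Applying \eqref{P} in all positions replaces each point $X^j$ by $Y^j$ and each $Z^j$, $1\le j\le k$, by $E_{1\alpha_{j-1}}Z^jE_{\alpha_j1}=Z^j_{\alpha_{j-1}\alpha_j}E_{11}$. Therefore $h$ has the form \eqref{C}, with
\[
c(z_1,\ldots,z_k)=\bigl(h(Y^0,\ldots,Y^k)(z_1E_{11},\ldots,z_kE_{11})\bigr)_{11}.
\]
Conversely, a function of the form \eqref{C} satisfies $C\val{AS,W,B}=C\val{A,X,SB}$ in every position and for \emph{every} $S$. So it is an nc function, and taking $S=\mat{I&0}$ in \eqref{delta} shows that $\D{j}C=0$.
\end{proof}

\section{Special Cases of the Construction}\label{special}

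By Proposition \ref{key}(3), the recursion \eqref{recursion} reads $f_j=P_jf_{j-1}+J_jF_j$. Under \eqref{compatible}, the antiderivative is therefore given in closed form by
\begin{equation}\label{closed}
f=\sum_{j=0}^kP_k\cdots P_{j+1}J_jF_j.
\end{equation}
So it inherits from the $F_j$ any property preserved by sums and by the operators $J_j$ and $P_j$. We use this to recover the existence of polynomial and analytic antiderivatives; cf.\ \cite[Section 3]{KSV}. Put $Y_n=I_n\otimes Y$ and $V=I_n\otimes e$. The direct sum rule, which is \eqref{block} with $Z=0$, collects each of \eqref{J} and \eqref{P} into one term:
\begin{equation}\label{amplified}
\begin{aligned}
J_jF\val{A,X,B}&=F\val{AV^\top,Y_n,VX-Y_nV,X,B},\\
P_jg\val{A,X,B}&=g\val{AV^\top,Y_n,VB}.
\end{aligned}
\end{equation}

\subsection{The Data are NC Polynomials}

Let $\Omega^{(j)}=(\R^{d_j})_{\nc}$, and take each $Y^j$ to be the zero matrix of size $1$. Then \eqref{amplified} reduces to
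\[
J_jF\val{A,X,B}=F\val{A,0,X,X,B},\qquad P_jg\val{A,X,B}=g\val{A,0,B}.
\]
These substitutions take nc polynomials to nc polynomials. Hence nc polynomials satisfying \eqref{compatible} have a polynomial antiderivative, over any ring $\R$. For $k=0$ it is $f(X)=F(0,X)(X)$.

\subsection{The Data are Analytic}

Let $\R=\mathbb{C}$. We refer to \cite[Chapter 7]{KV} for the topological terms used here. By \cite[Theorems 7.41 and 7.46, Proposition 7.53]{KV}, analyticity of an nc function $f$ on slices, analyticity, and uniform completely bounded analyticity are equivalent, respectively, to the following conditions.
\begin{enumerate}
\item[(I)] (Finitely open domains; the $\N_j$ are Banach spaces with admissible matrix norms.) Each function $t\mapsto f(X^0+tH^0,\ldots,X^k+tH^k)(Z^1,\ldots,Z^k)$ is bounded near $t=0$.
\item[(II)] (Open domains; the $\M_j$ are also such Banach spaces.) The norm of the $k$-linear map $f(X^0,\ldots,X^k)$ is locally bounded.
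\item[(III)] (Uniformly open domains; all the modules are operator spaces.) The completely bounded norm of $f(X^0,\ldots,X^k)$ is bounded on some product of nc balls about each point of the domain.
\end{enumerate}

\begin{corollary}
If $F_0,\ldots,F_k$ satisfy \eqref{compatible} and all have one of the properties {\rm(I)--(III)}, then the antiderivative \eqref{closed} has the same property.
\end{corollary}

\begin{proof}
In (I) and (II) the matrix sizes are fixed. The sums \eqref{J} and \eqref{P} are finite, multiplication by a matrix unit is bounded for admissible norms, and $F$ is linear in the direction $E_{1\alpha}X-YE_{1\alpha}$, which is affine in $X$. So $J_j$ and $P_j$ preserve (I) and (II).

In (III) it suffices to bound ordinary norms, since the amplifications of $f(X^0,\ldots,X^k)$ are the values of $f$ at the points $I_{m_j}\otimes X^j$, and nc balls are closed under this operation. The bounds follow from \eqref{amplified}: $V$ is an isometry, $Y_n$ lies in every nc ball about $Y$, and $\|VX-Y_nV\|\le\|X\|+\|Y\|$ is bounded as $X$ ranges over an nc ball.
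\end{proof}

\end{document}
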